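\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\del{\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\begin{document}

\title[Toric equations and the volume of $A$]{The order of an $A$-hypergeometric system and \\ the Eisenbud--Goto bound for toric equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an integer $(d\times n)$-matrix, not necessarily homogeneous, whose columns span a simplicial cone. We prove that its toric ideal, and hence every $A$-hypergeometric system, is generated by operators of order at most $\vol(A)-(n-d)+1$, and that this bound is sharp. It follows that every projective toric variety $X$ with a simple polytope, normal or not, is cut out as a scheme in degree $\deg X-\codim X+1$. For an arbitrary pointed cone, we prove that the binomials of degree at most $\vol(A)$ generate the toric ideal outside a locus of codimension at least three. Together with the Euler operators, they present $M_A(\beta)$ for all $\beta$ outside an affine subspace arrangement of codimension at least three.
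\end{abstract}
\maketitle

\section*{Introduction}

Let $A=(a_1\cdots a_n)$ be an integer $(d\times n)$-matrix with distinct nonzero columns that generate the group $\ZZ^d$ and span a pointed cone. Its \emph{toric ideal} is
\[
I_A=\langle \del^u-\del^v\mid u,v\in\NN^n,\ Au=Av\rangle\subseteq\CC[\del_1,\dots,\del_n].
\]
Write $D$ for the Weyl algebra in $x_1,\dots,x_n$, and $E=\sum_j a_jx_j\del_j$ for the vector of Euler operators. For $\beta\in\CC^d$, the \emph{$A$-hypergeometric $D$-module} of \cite{GKZ} is $M_A(\beta)=D/D\langle I_A,E-\beta\rangle$.

The normalized volume $\vol(A)$ of $\conv(0,a_1,\dots,a_n)$ controls the number of solutions of this system. It is the rank of $M_A(\beta)$ for generic $\beta$, and Berkesch and Fern\'andez-Fern\'andez \cite{BF} study how far the rank can exceed it. It is an old problem to decide whether the volume also bounds the order of the equations. Define the \emph{degree} of $\del^u-\del^v$ to be $\max(|u|,|v|)$, where $|u|=\sum_ju_j$, and let $I_A^{\le k}$ be the ideal generated by the binomials in $I_A$ of degree at most $k$. Set
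\[
r(A)=\vol(A)-(n-d)+1.
\]
If $I_A$ is homogeneous, it defines a variety $X_A\subseteq\PP^{n-1}$, and $r(A)=\deg X_A-\codim X_A+1$. The conjecture of Eisenbud and Goto \cite{EG} then predicts that $I_A$ has regularity at most $r(A)$, and so that $I_A=I_A^{\le r(A)}$. That conjecture is false for general prime ideals \cite{MP}. For toric ideals, even the weaker equality $I_A=I_A^{\le\vol(A)}$ is open, see \cite[Conjectures 4.1 and 4.2]{Stu}.

For arbitrary homogeneous $A$, Sturmfels proved generation in degree $(n-d)\vol(A)$ \cite[Lemma 4.6]{Stu}, and Caviglia and Hilmer \cite{CH} recently bounded the regularity by $\vol(A)^{\vol(A)}(\vol(A)-1)$. The Eisenbud--Goto bound is known for Cohen--Macaulay rings \cite{EG}, for curves \cite{GLP}, in codimension two \cite{PS}, and for simplicial semigroup rings with an isolated singularity \cite{HH}. The result closest to ours is due to Hellus, Hoa, and St\"uckrad \cite[Theorem 1.4]{HHS}: if $A$ is homogeneous and its cone is simplicial, then $I_A$ has a Gr\"obner basis of degree at most $\max(2,2r(A)-3)$. At the level of schemes, Mumford \cite{Mum} showed that a \emph{smooth} projective variety is cut out by forms of degree at most its degree. His argument, by generic projection, does not control the scheme structure at singular points.

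We prove that $I_A=I_A^{\le r(A)}$ whenever the cone of $A$ is simplicial, with no homogeneity assumption, see Theorem~\ref{thm:simplicial}. Since $A$ may be inhomogeneous, the theorem applies to the affine charts of $X_A$. It yields the Eisenbud--Goto bound for the scheme-theoretic equations of every projective toric variety whose polytope is simple, however singular or far from normal, see Theorem~\ref{thm:simple}. The bound is attained for all possible $d$, $n>d$, and $\vol(A)$. It is also attained by the matrices with large rank jumps constructed in \cite{BF}, see Section~\ref{sec:examples}.

For an arbitrary matrix $A$, we prove that $I_A$ and $I_A^{\le\vol(A)}$ agree along every torus orbit with simplicial transverse cone, see Theorem~\ref{thm:faces}. Thus Mumford's bound holds for all toric varieties outside codimension three. Moreover, $M_A(\beta)$ is presented by operators of order at most $\vol(A)$ for all $\beta$ outside an arrangement of codimension at least three, see Corollary~\ref{cor:gkz}.

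These results fall short of the full conjectures. We do not bound higher syzygies, and we do not decide whether $I_A=I_A^{\le\vol(A)}$ when the cone is not simplicial.

The proofs take place in the finite group $\ZZ^d/\ZZ\sigma$ for a basis $\sigma$ of columns, as in Gomory's group relaxation \cite{Gom}. Following partial sums of columns in this group is an idea used by Hoa and St\"uckrad \cite{HS} for reduction numbers, and by Nitsche \cite{Nit} for monomial curves. Here we run the partial sums of one side of a binomial backwards, discard the steps for which the other side has too few columns of $\sigma$, and use the remaining columns of the other side to leave every class that has no step. The resulting self-map of the group has a cycle, and a cycle is a relation.

\section{Vacant slots, pyramids, and the normalized volume}\label{sec:volume}

This section contains the two volume estimates that we need, Lemmas~\ref{lem:slots} and~\ref{lem:pyramids}. The first is used for Theorem~\ref{thm:simplicial} and the second for Theorem~\ref{thm:faces}.

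We treat a set of columns and its set of indices as the same object. For $\tau\subseteq A$, let $\Delta_\tau=\conv(\tau\cup\{0\})$. Volumes are normalized so that a unimodular simplex of $\ZZ^d$ has volume one, and $\vol(A)=\vol(\Delta_A)$. The first lemma is a form of the argument in \cite[Lemmas 1.1 and 1.2]{BF}.

\begin{lemma}\label{lem:monotone}
If $\tau\subseteq A$ and $\dim\Delta_\tau=d$, then $\vol(\Delta_\tau)-|A\cap\Delta_\tau|\le\vol(A)-n$.
\end{lemma}

\begin{proof}
If $A\not\subseteq\Delta_\tau$, then some column outside $\Delta_\tau$ is a vertex of $\Delta_A$. Deleting it lowers the number of columns by one, and the volume, still measured in $\ZZ^d$, by at least one. Repeat until only $A\cap\Delta_\tau$ is left.
\end{proof}

Let $\sigma\subseteq A$ be a basis of $\RR^d$. From now on, vectors $\xi\in\RR^d$ are written in this basis, $\xi=\sum_{i\in\sigma}\xi_ia_i$, and we set
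\[
\hgt(\xi)=\sum_{i\in\sigma}\xi_i,\qquad
\lfloor\xi\rfloor=\sum_{i\in\sigma}\lfloor\xi_i\rfloor a_i,\qquad
[\xi]=\xi-\lfloor\xi\rfloor .
\]
We call $\hgt(\xi)$ the \emph{height} of $\xi$. The set $\Pi=\{[\xi]\mid\xi\in\ZZ^d\}$ is a system of representatives for $\ZZ^d/\ZZ\sigma$, so it has $N=\vol(\Delta_\sigma)$ elements. For $u\in\NN^n$, let $\bar u$ be the vector obtained from $u$ by replacing the entries indexed by $\sigma$ with zeros.

\begin{definition}
Suppose that $A\subseteq\RR_{\ge0}\sigma$. Fix a column $q$, and set $H=\Delta_{\sigma\cup\{q\}}$ and $h=\max(1,\hgt(q))$. A \emph{slot} is a pair $(g,\eta)\in\Pi\times(0,h]$ with $\eta-\hgt(g)\in\ZZ$. A column $a\in A\cap H$ \emph{occupies} the slot $([a],\hgt(a))$. A slot is \emph{vacant} if no column in $H$ occupies it.
\end{definition}

\begin{lemma}\label{lem:slots}
In this situation, the following hold.
\begin{enumerate}
\item At most $r(A)-2$ slots are vacant.
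\item Let $a\in(A\cap H)\setminus\sigma$, and let $s\in\ZZ^d$ satisfy $[s]=[a]$ and $s_i\ge q_i$ for all $i\in\sigma$. Then $s-a\in\NN\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\hgt(q)\le1$, then $H=\Delta_\sigma$. Otherwise, $\conv(\sigma)$ is the only facet of $\Delta_\sigma$ visible from $q$, so $H=\Delta_\sigma\cup\conv(\sigma\cup\{q\})$. In both cases $\vol(H)=Nh$.

Write $\hgt(\ZZ^d)=\frac1m\ZZ$ with $m$ a positive integer. The height induces a surjection $\ZZ^d/\ZZ\sigma\to\frac1m\ZZ/\ZZ$ whose fibers have $N/m$ elements, and $(0,h]$ contains $mh$ elements of $\frac1m\ZZ$. Hence there are exactly $Nh=\vol(H)$ slots.

The slice of $H$ at height $\eta$ is a translate of $\rho\cdot\conv(\sigma)$ with $0\le\rho\le1$, and $\rho=1$ only if $\eta=1$. The difference of two distinct columns in the same slot is a nonzero element of $\ZZ\sigma$ of height zero, so it has one coordinate $\ge1$ and another $\le-1$. This forces $\eta=1$ and puts both columns in $\sigma$. The $d$ columns of $\sigma$ do share a slot, so exactly $|A\cap H|-d+1$ slots are occupied. By Lemma~\ref{lem:monotone}, the number of vacant slots is
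\[
\vol(H)-|A\cap H|+d-1\le\vol(A)-n+d-1=r(A)-2.
\]

(2) Write $a=\theta q+\xi$ with $\theta\ge0$, $\xi_i\ge0$, and $\theta+\hgt(\xi)\le1$. Since $a\notin\sigma$, each $\xi_i$ is less than $1$. Thus $a_i$ may be compared coordinatewise with $q$: the $i$th coordinate of $a$ is less than $q_i+1\le s_i+1$. The coordinates of $s-a$ are therefore integers greater than $-1$.
\end{proof}

The second estimate holds for any basis $\sigma\subseteq A$.

\begin{lemma}\label{lem:pyramids}
Let $u,v\in\NN^n$ have disjoint supports, with $Au=Av$ and $|\bar u|,|\bar v|\le N$. For $i\in\sigma$, set $m_i=\min\big((A\bar u)_i,(A\bar v)_i\big)$. Then $u_i=(A\bar v)_i-m_i$, and
\begin{equation}\label{eqn:pyramids}
\max(|u|,|v|)\le\vol(A)+|\bar u|+|\bar v|-N-\sum_{i\in\sigma}\max(m_i,0).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\RR^d$, put $\xi_0=1-\hgt(\xi)$. The numbers $\xi_i$ with $i\in\sigma\cup\{0\}$ are the barycentric coordinates of $\xi$ with respect to $\Delta_\sigma$. In this proof $i$ and $k$ range over $\sigma\cup\{0\}$. Define
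\[
P_i=\sum_{j\notin\sigma}u_j(a_j)_i,\qquad Q_i=\sum_{j\notin\sigma}v_j(a_j)_i,\qquad m_i=\min(P_i,Q_i).
\]
This agrees with the statement for $i\in\sigma$, and $\sum_iP_i=|\bar u|$, $\sum_iQ_i=|\bar v|$.

Let $\delta=\max(|u|,|v|)$, $u_0=\delta-|u|$, and $v_0=\delta-|v|$. We have $u_i+P_i=v_i+Q_i$ for $i\in\sigma$ because $Au=Av$, and then also for $i=0$ because both sides sum to $\delta$. Since $\min(u_i,v_i)=0$, it follows that $u_i=Q_i-m_i$. Therefore
\[
\delta=|\bar u|+\sum_iu_i=|\bar u|+|\bar v|-\sum_im_i,
\]
and it suffices to show that $\sum_{m_i<0}|m_i|\le\vol(A)-N$.

Suppose that $m_i<0$. Let $C_i$ be the pyramid over the facet $\xi_i=0$ of $\Delta_\sigma$ whose apex is $A\bar u/|\bar u|$ if $m_i=P_i$, and $A\bar v/|\bar v|$ otherwise. The apex is an average of columns, so $C_i\subseteq\Delta_A$. The volume of $C_i$ is $N|m_i|/|\bar u|$ or $N|m_i|/|\bar v|$, which is at least $|m_i|$. For each interior point $\xi$ of $C_i$, there is an $s>0$ such that
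\[
\xi_i=sm_i\qquad\text{and}\qquad\xi_k>sm_k\ \text{ for all }k\ne i.
\]
In particular, $\xi\notin\Delta_\sigma$. If $\xi$ were also interior to $C_k$ with $k\neq i$, with corresponding number $s'$, then $sm_i>s'm_i$ and $s'm_k>sm_k$. As $m_i$ and $m_k$ are negative, this says $s<s'$ and $s'<s$. Hence $\Delta_\sigma$ and the pyramids $C_i$ have pairwise disjoint interiors, which gives the required inequality.
\end{proof}

\section{Degree versus volume in the simplicial case}\label{sec:simplicial}

\subsection{Combinatorics of relations}\label{subsec:moves}
This subsection describes how we produce relations among the columns. Fix a basis $\sigma\subseteq A$ and a subset $\sigma'\subseteq\sigma$ such that
\begin{equation}\label{eqn:nonneg}
(a_j)_i\ge0\qquad\text{for all }i\in\sigma'\text{ and all }j.
\end{equation}

\begin{definition}
For $g,g'\in\Pi$, a \emph{move} from $g$ to $g'$ is a pair $(y,z)\in\NN^n\times\NN^n$ with $g+Ay-Az=g'$. It \emph{uses} $y_j$ copies and \emph{releases} $z_j$ copies of the column $a_j$.
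\end{definition}

Suppose that one move is chosen from each point of $\Pi$. The resulting map $\Pi\to\Pi$ has a cycle, of length at most $N$. If $(u',v')$ is the sum of the moves along this cycle, then
\begin{equation}\label{eqn:cycle}
Au'=Av'.
\end{equation}
We will mainly use two kinds of moves. In both, an element of $\ZZ\sigma$ is added or subtracted by using the columns that enter with a positive coefficient and releasing those that enter with a negative one.

For $g\in\Pi$ and a column $p\notin\sigma$, the identity $g+p-\lfloor g+p\rfloor=[g+p]$ defines the \emph{forward move} from $g$ by $p$. Outside $\sigma$, it uses one copy of $p$ and releases nothing. By \eqref{eqn:nonneg}, it uses no column of $\sigma'$.

For $v\in\NN^n$, set $\ell=|\bar v|$ and list the columns of $\bar v$, with multiplicity, as $q_1,\dots,q_\ell$. Put $s_t=q_1+\dots+q_t$, so that $s_0=0$ and $s_\ell=A\bar v$. For $1\le t\le\ell$, the identity
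\[
[s_t]+\big(\lfloor s_t\rfloor-\lfloor s_{t-1}\rfloor\big)-q_t=[s_{t-1}]
\]
defines the \emph{backward move} from $[s_t]$. Outside $\sigma$, it uses nothing and releases one copy of $q_t$.

\begin{lemma}\label{lem:discard}
Let $u,v\in\NN^n$ have disjoint supports and satisfy $Au=Av$. Set
\[
\kappa=\sum_{i\in\sigma'}\big(\lfloor(s_\ell)_i\rfloor-u_i\big).
\]
Then $\kappa\ge0$. After at most $\kappa$ of the $\ell$ backward moves are discarded, the others together use at most $u_i$ copies of $a_i$ for each $i\in\sigma'$.
\end{lemma}

\begin{proof}
Let $i\in\sigma'$. We have $u_i+(A\bar u)_i=v_i+(s_\ell)_i$, all four terms are nonnegative, and $u_iv_i=0$. Hence $u_i\le\lfloor(s_\ell)_i\rfloor$. By \eqref{eqn:nonneg}, the $t$th backward move uses $\lfloor(s_t)_i\rfloor-\lfloor(s_{t-1})_i\rfloor\ge0$ copies of $a_i$, and these numbers add up to $\lfloor(s_\ell)_i\rfloor$. Discarding at most $\lfloor(s_\ell)_i\rfloor-u_i$ moves that use $a_i$ brings the total down to at most $u_i$. Do this for each $i\in\sigma'$.
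\end{proof}

\subsection{The Eisenbud--Goto bound for equations}
We now combine these moves with Lemma~\ref{lem:slots}.

\begin{theorem}\label{thm:simplicial}
If the cone $\RR_{\ge0}A$ is simplicial, then $I_A$ is generated by binomials of degree at most $\vol(A)-(n-d)+1$.
\end{theorem}

\begin{proof}
Let $\sigma$ consist of one column on each extreme ray, and take $\sigma'=\sigma$. Write $r=r(A)$. For $\alpha\in\NN A$, let $\Gamma_\alpha$ be the graph on the finite set $\{u\in\NN^n\mid Au=\alpha\}$ in which two vectors are adjacent if their supports meet. We will prove the following.

\smallskip
\noindent\emph{Claim. If $\Gamma_\alpha$ is disconnected, then each component contains a vertex $u$ with $|u|\le r$.}
\smallskip

The theorem follows by induction on $\hgt(\alpha)$. Indeed, if $u$ and $v$ are adjacent in $\Gamma_\alpha$, then $\del^u-\del^v$ is a variable times a binomial of smaller height, so it lies in $I_A^{\le r}$. Thus the monomials in one component are congruent modulo $I_A^{\le r}$, and by the claim so are those in different components.

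Fix a component $K$ of a disconnected graph $\Gamma_\alpha$. Compare vertices $w$ by ordering the pairs $(|\bar w|,\hgt(A\bar w))$ lexicographically, and choose a smallest vertex $v\notin K$. Then
\begin{equation}\label{eqn:minimal}
\text{a vertex smaller than $v$ lies in $K$, so its support is disjoint from that of $v$.}
\end{equation}
List the columns of $\bar v$ as $q_1,\dots,q_\ell$, beginning with one of maximal height, and define $s_t$ as in \S\ref{subsec:moves}. Consider the polytope $H$ and the slots for $q=q_1$. If $\ell=0$, take any $q\in\sigma$ instead.

For each integer $\nu$ with $0\le\nu<\hgt(s_\ell)$, let $t=t(\nu)$ be the index with $\hgt(s_{t-1})\le\nu<\hgt(s_t)$, and set
\[
\lambda_\nu=\big([s_t],\ \hgt(s_t)-\nu\big).
\]
This is a slot, because $0<\hgt(s_t)-\nu\le\hgt(q_t)\le h$.

Call an index $t\in\{1,\dots,\ell\}$ \emph{reducible} if one of the following holds:
\begin{enumerate}
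\item[(i)] $[s_t]=[s_{t'}]$ for some $t'$ with $0\le t'<t$;
\item[(ii)] $[s_t]=[a]$ for some $a\in(A\cap H)\setminus\sigma$ with $(t,a)\ne(1,q)$.
\end{enumerate}
In case (i), $s_t-s_{t'}\in\NN\sigma$, so we can replace $q_{t'+1},\dots,q_t$ in $v$ by columns of $\sigma$. In case (ii), $s_t-a\in\NN\sigma$ by Lemma~\ref{lem:slots}(2), so we can replace $q_1,\dots,q_t$ by $a$ and columns of $\sigma$. Either replacement gives a vertex smaller than $v$: the first entry of the pair drops, except when $t=1$ in (ii), and then the second entry drops. By \eqref{eqn:minimal}, the replacement must have removed all of $v$. So a reducible index can only be $t=\ell$. If $\ell$ is reducible, then $\alpha=s_\ell$, and $t'=0$ in case (i).

In particular, $[s_1],\dots,[s_\ell]$ are distinct, and hence so are the slots $\lambda_\nu$. If $t$ is not reducible, then $[s_t]\neq0$, and a column $a\in H$ with $[a]=[s_t]$ can only be $a=q$, with $t=1$. That column occupies $\lambda_0$. Therefore
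\begin{equation}\label{eqn:vacant}
\text{$\lambda_\nu$ is vacant whenever $\nu\ge1$ and $t(\nu)$ is not reducible.}
\end{equation}

\smallskip
\noindent\emph{Case 1: $\ell\ge1$ and $\ell$ is reducible.}
There is a column $a\in H$, possibly in $\sigma$, with $[a]=[\alpha]$ and $(\ell,a)\ne(1,q)$. Choose one of maximal height. If $a\notin\sigma$, then $\alpha-a\in\NN\sigma$ by Lemma~\ref{lem:slots}(2). If $a\in\sigma$, then $\alpha\in\NN\sigma\setminus\{0\}$, and since all columns of $\sigma$ have height one, we may again assume that $\alpha-a\in\NN\sigma$.

Writing $\alpha$ as $a$ plus $\mu=\hgt(\alpha-a)$ columns of $\sigma$ gives a vertex $w$ with $|w|=\mu+1$. As above, $w$ is smaller than $v$, so $w\in K$. For $1\le\nu<\mu$, the slot $\lambda_\nu$ is vacant. If $t(\nu)<\ell$, this is \eqref{eqn:vacant}. If $t(\nu)=\ell$, then the height of $\lambda_\nu$ exceeds $\hgt(a)$, and it differs from $\hgt(q)$ when $\ell=1$, so vacancy follows from the choice of $a$. Lemma~\ref{lem:slots}(1) now gives $\mu-1\le r-2$, that is, $|w|\le r$.

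\smallskip
\noindent\emph{Case 2: no index is reducible.}
The points $[s_0],\dots,[s_\ell]$ are distinct; call them the \emph{path}. Set $\mu=\hgt(\lfloor s_\ell\rfloor)$. If $\ell=0$, then $\mu=0$. Otherwise $[s_\ell]\ne0$, so $\mu<\hgt(s_\ell)$. By \eqref{eqn:vacant}, the $\mu$ slots $\lambda_1,\dots,\lambda_\mu$ are vacant.

Each $g\in\Pi$ has exactly one slot $(g,\eta)$ with $\eta\le1$. Let $W$ be the set of points $g$ off the path for which this slot is vacant. By Lemma~\ref{lem:slots}(1),
\begin{equation}\label{eqn:count}
\mu+|W|\le r-2.
\end{equation}
If $g$ is off the path and not in $W$, then $g=[a]$ for a column $a$ of height at most one. Since $g\ne0$, we have $a\notin\sigma$, so all coordinates of $a$ lie in $[0,1)$ and $g=a$. There is thus a move from $g$ to $0$ that uses nothing and releases the column $g$. Call it a \emph{return}.

Choose $u\in K$ with $|\bar u|$ minimal, and suppose that $|u|>r$. The supports of $u$ and $v$ are disjoint, so we can discard backward moves as in Lemma~\ref{lem:discard}, with $\kappa=\mu-(|u|-|\bar u|)$. By \eqref{eqn:count},
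\[
|\bar u|=|u|-\mu+\kappa>2+|W|+\kappa .
\]
Let $p$ be a column that occurs in $\bar u$. Let $Y\subseteq\Pi$ consist of $0$, $[p]$, the points of $W$, and the starting points of the discarded moves. Then $|Y|<|\bar u|$. Choose a move from each point of $\Pi$ as follows.
\begin{itemize}
\item From the points of $Y$, take forward moves by columns of $\bar u$, taking each column no more often than it occurs in $\bar u$, and taking $p$ at $0$.
\item From the other points of the path, take the backward moves.
\item From all remaining points, take the returns.
\end{itemize}
Let $(u',v')$ be the sum along a cycle. Only backward moves use columns of $\sigma$, so $u'\le u$ by Lemma~\ref{lem:discard}. Also $u'\ne u$, because $|Y|<|\bar u|$. By \eqref{eqn:cycle}, $w=u-u'+v'$ is a vertex of $\Gamma_\alpha$, and its support meets that of $u$. Hence $w\in K$.

The cycle contains no backward move, for otherwise the supports of $w$ and $v$ would meet. It contains at most one return, since all returns end at $0$. If it contains one, then it passes through $0$ and then through $[p]$. Here $[p]\ne0$, since otherwise the cycle would consist of the single move from $0$. So in this case it contains at least two forward moves. In all cases the cycle has more forward moves than returns, and so $|\bar w|<|\bar u|$. This contradicts the choice of $u$. Thus $|u|\le r$, and the claim is proved.
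\end{proof}

Recall that a polytope is \emph{simple} if its tangent cone at every vertex is simplicial.

\begin{theorem}\label{thm:simple}
If $I_A$ is homogeneous and $\conv(A)$ is simple, then $X_A\subseteq\PP^{n-1}$ is the scheme-theoretic intersection of binomial hypersurfaces of degree at most $\deg X_A-\codim X_A+1$.
\end{theorem}

\begin{proof}
We may assume that $d\ge2$. Let $X'\supseteq X_A$ be the subscheme defined by $I_A^{\le r(A)}$. For a vertex $a_j$ of $\conv(A)$, the ideal of $X_A$ in the chart $\del_j\ne0$ is the toric ideal of $A_j=\{a_i-a_j\mid i\ne j\}$. These $n-1$ vectors span a simplicial cone of dimension $d-1$, and $\Delta_{A_j}=\conv(A)-a_j$ has normalized volume $\vol(A)$ in the lattice $\ZZ A_j$. Thus $r(A_j)=r(A)$. The generators of $I_{A_j}$ given by Theorem~\ref{thm:simplicial} homogenize to binomials in $I_A$ of the same degrees. Hence $X'$ and $X_A$ agree in this chart.

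It remains to see that these charts cover $X'$. Each column $a_i$ lies in $\conv(\sigma)$ for some basis $\sigma$ consisting of vertices of $\conv(A)$. The configuration $A'=A\cap\Delta_\sigma$ spans a simplicial cone. Passing from $\ZZ^d$ to $\ZZ A'$ cannot increase its volume, so $r(A')\le r(A)$ by Lemma~\ref{lem:monotone}. By Theorem~\ref{thm:simplicial}, $I_{A'}\subseteq I_A^{\le r(A)}$. In particular, on $X'$ a positive power of $\del_i$ equals a nonconstant monomial in the vertex variables. So the vertex variables have no common zero on $X'$.
\end{proof}

\section{Degree versus volume for arbitrary cones}\label{sec:general}

In this section the cone of $A$ is any pointed cone. We bound the equations of $I_A$ along the orbits with simplicial transverse cone, and then apply the result to $M_A(\beta)$.

A \emph{face} of $A$ is the set $F$ of all columns on a face of $\RR_{\ge0}A$, and its codimension is $d-\dim\RR F$. Call $F$ \emph{cosimplicial} if the image of $\RR_{\ge0}A$ in $\RR^d/\RR F$ is a simplicial cone. Every face of codimension at most two is cosimplicial. For the cone over a simple polytope, so is every nonempty face.

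\begin{theorem}\label{thm:faces}
If $F$ is a cosimplicial face of $A$, then $I_A$ and $I_A^{\le\vol(A)}$ generate the same ideal in $\CC[\del][\del_j^{-1}\mid j\in F]$.
\end{theorem}

\begin{proof}
Choose a set $\sigma'$ of columns with one mapping to each extreme ray of the cone in $\RR^d/\RR F$. Extend it by columns of $F$ to a basis $\sigma$. Then \eqref{eqn:nonneg} holds. Let $J$ be the ideal generated by $I_A^{\le\vol(A)}$ in the localization. We show that $\del^u-\del^v\in J$ whenever $Au=Av$, by induction on $|\bar u|+|\bar v|$. If this number is zero, then $u=v$. In general, we may cancel common factors and assume that the supports of $u$ and $v$ are disjoint.

It is enough to find $u',v'\in\NN^n$ with $Au'=Av'$ and
\begin{equation}\label{eqn:step}
\overline{u'}\le\bar u,\qquad \overline{v'}\le\bar v,\qquad 0<|\overline{u'}|+|\overline{v'}|\le N,\qquad u'_i\le u_i\ \text{ for }i\in\sigma'.
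\end{equation}
Indeed, after common factors are cancelled, $\del^{u'}-\del^{v'}$ has degree at most $\vol(A)$ by Lemma~\ref{lem:pyramids}. The vector $u-u'$ can be negative only in entries indexed by $F$. Hence $\del^u-\del^w\in J$ for $w=u-u'+v'$. Outside $\sigma$, the vector $w-v$ equals $(\bar u-\overline{u'})-(\bar v-\overline{v'})$, so $\del^w-\del^v\in J$ by induction. By symmetry, it is also enough to satisfy \eqref{eqn:step} with the roles of $(u,u')$ and $(v,v')$ exchanged.

List the columns of $\bar v$ in any order, with partial sums $s_t$. Suppose that $[s_{t'}]=[s_t]$ for some $t'<t$, and take $t$ minimal, so that $t\le N$. Then $q_{t'+1}+\dots+q_t$ is an element of $\ZZ\sigma$ whose coordinates in $\sigma'$ are nonnegative. This is a relation with $\overline{u'}=0$ and $v'_i=0$ for $i\in\sigma'$, and it satisfies the exchanged form of \eqref{eqn:step}. We may therefore assume that $[s_0],\dots,[s_\ell]$ are distinct. In particular $|\bar v|<N$, and by the same argument we may assume that $|\bar u|<N$.

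Discard backward moves as in Lemma~\ref{lem:discard}. At most $N-|\bar v|+\kappa$ points of $\Pi$ are left without a move. If $|\bar u|\ge N-|\bar v|+\kappa$, give these points forward moves by columns of $\bar u$, taking each column no more often than it occurs in $\bar u$. Every move involves exactly one column outside $\sigma$, so the sum along a cycle satisfies \eqref{eqn:step}.

Otherwise, with $m_i$ as in Lemma~\ref{lem:pyramids},
\[
|\bar u|+|\bar v|-N<\kappa\le\sum_{i\in\sigma'}\big((A\bar v)_i-u_i\big)=\sum_{i\in\sigma'}m_i\le\sum_{i\in\sigma}\max(m_i,0).
\]
By \eqref{eqn:pyramids}, the binomial $\del^u-\del^v$ itself has degree less than $\vol(A)$.
\end{proof}

\begin{cor}\label{cor:codim3}
The module $I_A/I_A^{\le\vol(A)}$ is supported on the torus orbits of the affine toric variety $V(I_A)$ that correspond to faces which are not cosimplicial. In particular, its support has codimension at least three in $V(I_A)$.
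\end{cor}

\begin{proof}
A \emph{circuit} is a binomial $\del^u-\del^v$ in which $u$ and $v$ have disjoint supports and $u-v$ is a primitive vector of minimal support in $\ker A$. Eisenbud and Sturmfels \cite{ES} proved that the ideal generated by the circuits has radical $I_A$, see \cite[Theorem 3.3]{Stu}. Given a circuit, remove one column $a_j$ from its support and extend the rest to a basis $\sigma$. Then $|\bar u|+|\bar v|$ is the order of $a_j$ in $\ZZ^d/\ZZ\sigma$, which is at most $N$. By Lemma~\ref{lem:pyramids}, every circuit has degree at most $\vol(A)$.

Hence a prime $\mathfrak p$ in the support of the module contains $I_A$. It follows that $F=\{j\mid\del_j\notin\mathfrak p\}$ is a face, namely the face of the orbit containing $\mathfrak p$. By Theorem~\ref{thm:faces}, $F$ is not cosimplicial.
\end{proof}

\begin{cor}\label{cor:gkz}
There is a finite union $\mathcal Z\subseteq\CC^d$ of integer translates of subspaces $\CC F$, for faces $F$ that are not cosimplicial, such that
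\[
M_A(\beta)=D/D\big\langle I_A^{\le\vol(A)},\,E-\beta\big\rangle\qquad\text{for all }\beta\notin\mathcal Z.
\]
The set $\mathcal Z$ has codimension at least three. It is finite if $\RR_{\ge0}A$ is the cone over a simple polytope, and empty if this cone is simplicial.
\end{cor}

\begin{proof}
Grade $\CC[\del]$ by $\deg\del_j=a_j$. Choose a graded prime filtration
\[
I_A^{\le\vol(A)}=J_0\subset J_1\subset\dots\subset J_m=I_A.
\]
Thus $J_k=J_{k-1}+\langle f_k\rangle$, where $f_k$ is homogeneous of some degree $\alpha_k$ and $\mathfrak p_k=(J_{k-1}:f_k)$ is prime. By Corollary~\ref{cor:codim3}, $F_k=\{j\mid\del_j\notin\mathfrak p_k\}$ is a face that is not cosimplicial. Set $\mathcal Z=\bigcup_k(\alpha_k+\CC F_k)$.

If $\beta\notin\mathcal Z$, then for each $k$ there is a linear form $\varphi$ on $\CC^d$ that vanishes on $F_k$ but not on $\alpha_k-\beta$. In $D$,
\[
f_k\cdot\varphi(E-\beta)=\varphi(\alpha_k-\beta)f_k+\sum_{j\notin F_k}\varphi(a_j)\,x_j\del_jf_k ,
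\]
and $\del_jf_k\in J_{k-1}$ for $j\notin F_k$. Hence $f_k\in D\langle J_{k-1},E-\beta\rangle$, and the result follows by induction on $k$.
\end{proof}

\section{Examples attaining the bound}\label{sec:examples}

We close by showing that the number $r(A)$ in Theorems~\ref{thm:simplicial} and~\ref{thm:simple} cannot be lowered, even after the Euler operators are added.

\begin{lemma}\label{lem:two}
Suppose that $\{w\in\NN^n\mid Aw=\beta\}$ consists of two vectors $u,v$ with disjoint supports, and let $k=\max(|u|,|v|)$. Then $\del^u-\del^v\notin D\langle I_A^{\le k-1},E-\beta\rangle$.
\end{lemma}

\begin{proof}
Let $\del^{u'}-\del^{v'}$ be a nonzero binomial in $I_A$ with $u'\le u$. Then $u-u'+v'=v$, so $u'=u$ and $v'=v$ because the supports are disjoint. Hence the function $x^u$ is annihilated by $I_A^{\le k-1}$. It is also annihilated by $E-\beta$, but not by $\del^u-\del^v$.
\end{proof}

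Every matrix satisfies $\vol(A)\ge n-d+1$ \cite[Lemma 1.2]{BF}, so the next statement covers all possible numerical data with $I_A\ne0$.

\begin{prop}\label{prop:sharp}
For all $d\ge1$, $c\ge1$, and $V\ge c+1$, there are a $(d\times(d+c))$-matrix $A$ with simplicial cone and $\vol(A)=V$, and a parameter $\beta$, such that
\[
I_A\not\subseteq D\big\langle I_A^{\le r(A)-1},\,E-\beta\big\rangle.
\]
The projective closure of $V(I_A)$ is a toric variety of dimension $d$, codimension $c$, and degree $V$ whose polytope is a simplex. It is not cut out as a scheme by forms of degree less than $V-c+1$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis of $\ZZ^d$. Take as columns these vectors together with $ke_1$ for $V-c+1\le k\le V$. Then $\vol(A)=V$ and $r(A)=V-c+1$. The vector $\beta=r(A)e_1$ is a sum of columns in exactly two ways: as a single column, and as $r(A)$ copies of $e_1$. The first statement follows from Lemma~\ref{lem:two}.

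If forms of degree less than $r(A)$ defined the projective closure as a scheme, then their dehomogenizations would generate $I_A$. A polynomial in $I_A$ is a linear combination of binomials in $I_A$ of no larger degree. So $I_A$ would equal $I_A^{\le r(A)-1}$, which we have just excluded.
\end{proof}

\begin{remark}
The matrix $A_{d,b}$ of \cite{BF} has columns $e_i$ and $e_i+e_d$ for $1\le i<d$, together with $be_d$. Its cone is the positive orthant and its volume is $b+d-1$ \cite[Lemma 3.2]{BF}, so $r(A_{d,b})=b+1$. The vector $b(e_1+e_d)$ is a sum of columns in exactly two ways: as $b$ copies of $e_1+e_d$, and as $b$ copies of $e_1$ plus $be_d$. By Lemma~\ref{lem:two}, a generator of degree $b+1$ is needed. Thus the family that is asymptotically extremal for the rank at simple parameters also attains the bound of Theorem~\ref{thm:simplicial}, for all $d\ge3$ and $b\ge2$.
\end{remark}

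\end{document}
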